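\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lorentz-Morrey estimates below the natural exponent]
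{A short proof of the global Lorentz-Morrey estimates below the natural exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Adimurthi and Phuc on Lorentz-Morrey
bounds for the gradient of very weak solutions to
$$\dv\cA(x,\nabla u)=\dv|\ff|^{p-2}\ff$$
in a bounded domain with uniformly $p$-thick complement. It rests on one lemma:
an energy inequality obtained by testing the equation survives, up to a small
error, when the $p$-th power is replaced by a function of almost the same growth.
Exponents on both sides of $p$ are treated at once, and only finite energy
solutions are used for comparison. The H\"older condition on $\cA(x,\cdot)$ in
the original theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with gradient bounds for the Dirichlet problem
\begin{equation}\label{pde}
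\left\{\begin{array}{rcll}
\dv\cA(x,\nabla u)&=&\dv|\ff|^{p-2}\ff&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
where $\Om\subset\RR^n$ is a bounded domain and $1<p\le n$. The map
$\cA:\RR^n\times\RR^n\to\RR^n$ is measurable in the first variable and continuous
in the second. We assume that there are $\Lambda_0,\Lambda_1>0$ such that
\begin{gather}
(\cA(x,\xi)-\cA(x,\zeta))\cdot(\xi-\zeta)\ge
\Lambda_0(|\xi|^2+|\zeta|^2)^{\frac{p-2}{2}}|\xi-\zeta|^2,\label{mon}\\
|\cA(x,\xi)|\le\Lambda_1|\xi|^{p-1}\label{growth}
\end{gather}
for a.e.\ $x$ and all $\xi\ne\zeta$. A function $u\in W^{1,r}_0(\Om)$, with
$r\ge\max\{1,p-1\}$, is a \emph{very weak solution} of \eqref{pde} if it satisfies
the equation in the sense of distributions. The exponent $r$ may be less than $p$.

The only condition on the boundary is the following one. Here
${\rm cap}_p(E,O)$ is the infimum of $\int_O|\nabla\varphi|^p\,dx$ over all
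$\varphi\in C_0^\infty(O)$ with $\varphi\ge1$ on the compact set $E$.

\begin{definition}
The complement of $\Om$ is \emph{uniformly $p$-thick} with constants $r_0,b>0$ if,
whenever $y\in\partial\Om$ and $0<r\le r_0$,
$${\rm cap}_p(\overline{B_r(y)}\setminus\Om,B_{2r}(y))\ge
b\,{\rm cap}_p(\overline{B_r(y)},B_{2r}(y)).$$
\end{definition}

For $0<q<\infty$, $0<t\le\infty$ and $0<\theta\le n$, the Lorentz and
Lorentz-Morrey quasinorms are
\begin{gather*}
\|G\|_{L(q,t)(E)}=\Big(q\int_0^\infty\lambda^t\,
|\{x\in E:|G(x)|>\lambda\}|^{t/q}\,\frac{d\lambda}{\lambda}\Big)^{1/t},\\
\|G\|_{\cL^\theta(q,t)(\Om)}=\sup_{z\in\Om,\ 0<r\le\diam\Om}
r^{\frac{\theta-n}{q}}\|G\|_{L(q,t)(B_r(z)\cap\Om)},
\end{gather*}
the first being read as $\sup_\lambda\lambda|\{x\in E:|G(x)|>\lambda\}|^{1/q}$ if
$t=\infty$. Our aim is a simple proof of the following result.

\begin{theorem}\label{main}
Assume \eqref{mon} and \eqref{growth}, and let the complement of $\Om$ be uniformly
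$p$-thick with constants $r_0,b$. There is $\delta=\delta(n,p,\Lambda_0,\Lambda_1,b)>0$
such that every very weak solution $u\in W^{1,p-2\delta}_0(\Om)$ of \eqref{pde}
satisfies
$$\|\nabla u\|_{\cL^\theta(q,t)(\Om)}\le C\,\|\ff\|_{\cL^\theta(q,t)(\Om)}$$
whenever $|q-p|\le\delta$, $0<t\le\infty$ and $p-2\delta\le\theta\le n$. The constant
$C$ depends only on $n,p,t,\Lambda_0,\Lambda_1,b$ and $\diam(\Om)/r_0$.
\end{theorem}

This is Theorem 1.1 of Adimurthi and Phuc \cite{AP}, except that \cite{AP} assumes a
H\"older type condition on $\cA(x,\cdot)$, which is stronger than \eqref{growth}. We
deduce it from an estimate for integrals of functions that are close to the $p$-th power.

\begin{definition}
A function $\Phi(\lambda)=\lambda^p\psi(\lambda)$, with $\Phi(0)=0$, is
\emph{$\ep$-admissible} if $\psi$ is positive and locally Lipschitz on $(0,\infty)$,
$|\lambda\psi'(\lambda)|\le\ep\psi(\lambda)$ a.e., and $\lambda^\ep\psi(\lambda)$ is
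constant for large $\lambda$.
\end{definition}

The example to keep in mind is $\min\{\lambda^{p-\ep},\lambda^{p+\ep}\}$.

\begin{theorem}\label{modular}
Under the hypotheses of Theorem \ref{main} there are $\ep_0>0$ and $\alpha>n-p$,
depending only on $n,p,\Lambda_0,\Lambda_1,b$, with the following property. Let
$0<\ep\le\ep_0$, let $\Phi$ be $\ep$-admissible, and let $u\in W_0^{1,p-\ep}(\Om)$ be a
very weak solution of \eqref{pde} with $\ff\in L^{p-\ep}(\Om,\RR^n)$. Then for all
$z\in\Om$ and $R>0$,
\begin{equation}\label{modest}
\int_{B_R(z)\cap\Om}\Phi(|\nabla u|)\,dx\le
K\sum_{j=0}^\infty2^{-j\alpha}\int_{B_{2^jR}(z)\cap\Om}\Phi(|\ff|)\,dx,
\end{equation}
where $K=K(n,p,\Lambda_0,\Lambda_1,b,\diam(\Om)/r_0)$.
\end{theorem}

Estimates below the natural exponent go back to Iwaniec and Sbordone \cite{IS}, who
used a nonlinear Hodge decomposition, and to Lewis \cite{L93}, who used the Lipschitz
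truncation of Acerbi and Fusco \cite{AF}. Existence and weighted bounds in this range
were later obtained by Bul\'{\i}\v{c}ek and Schwarzacher \cite{BS}. Above the natural
exponent, global integrability under a thickness condition is due to Kilpel\"ainen
and Koskela \cite{KK}; see also \cite{BB}.

The only earlier proof of the Lorentz-Morrey bound that we know is the one in \cite{AP}. It
constructs very weak solutions of the homogeneous equation with given boundary values,
and establishes their higher integrability by means of Muckenhoupt weights and Gehring's
lemma. It then proves separate comparison estimates in the interior and at the boundary,
runs a covering argument on level sets to reach Lorentz spaces, and ends with a
Campanato iteration.

We keep the Lipschitz truncation and the last iteration. Truncation is used once, in
Lemma \ref{transfer}, which turns a pointwise energy inequality into an inequality for
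$\int\Phi$. Three choices of test function in that lemma give a Caccioppoli inequality, a
comparison estimate and a global bound, and these yield \eqref{modest}. Two observations
remove the rest of the machinery. First, an admissible $\Phi$ grows like $\lambda^{p-\ep}$
at infinity. Hence \eqref{modest} is stable under approximation in $W^{1,p-\ep}$, and we may
take $u$ smooth and compare it with an ordinary weak solution. Second, the dilates of
$\min\{\lambda^{p-\ep},\lambda^{p+\ep}\}$ detect every Lorentz norm with $|q-p|<\ep$, so that
Theorem \ref{main} follows from \eqref{modest} by summing a geometric series.

The level set inequality inside Lemma \ref{transfer} is Lewis's \cite{L93}. Its use near a
rough boundary, through the pointwise Hardy inequality of Haj\l asz \cite{H}, follows
Zhong \cite{Z} and \cite{AP}. Faraco and Zhong \cite{FZ} showed for quasiregular mappings
that truncation gives a short route to self-improving integrability. Schiffer \cite{S} used
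truncation to prove higher integrability of minimizers, and Schiffer and Sharif \cite{SS}
integrate such inequalities against weights in the level to study very weak solutions with
Orlicz growth. The passage to Lorentz norms is the usual argument of real interpolation.

Apart from basic facts on Sobolev spaces, maximal functions and monotone operators, we
quote two classical results, Theorems \ref{poincare} and \ref{holder}. Both underlie
\cite{AP} as well, and neither concerns very weak solutions.

\medskip
\noindent{\bf Notation.} The \emph{data} are $n,p,\Lambda_0,\Lambda_1,b$. We write
$X\lesssim Y$ if $X\le CY$, where $C$ depends only on the data; in particular it does not
depend on $\ep$, $\Phi$ or $r_0$. Put $D=\diam\Om$. Decreasing $r_0$ if necessary, we assume
$r_0\le D$. The letter $K$ stands for constants that may depend also on $D/r_0$. Functions on
$\Om$, and members of $W^{1,r}_0(U)$, are extended by zero. We omit $dx$ from integrals.

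\section{Local estimates up to the boundary}

This section collects the classical material. By a theorem of Lewis \cite[Theorem 1]{L88},
the complement of $\Om$ is uniformly $s$-thick for some $s<p$, where $s$ and the new
thickness constant depend only on $n,p,b$. Combined with Maz'ya's capacitary Poincar\'e
inequality \cite[Sec.\ 10.1.2]{M85}, this reads as follows.

\begin{theorem}[\cite{L88}, \cite{M85}]\label{poincare}
There is $s=s(n,p,b)\in(1,p)$ such that for $v\in W_0^{1,s}(\Om)$, $y\in\partial\Om$ and
$0<r\le r_0$,
\begin{equation}\label{poi}
\fint_{B_r(y)}|v|^s\lesssim r^s\fint_{B_r(y)}|\nabla v|^s.
\end{equation}
\end{theorem}

We fix this $s$ and write
$$\av{G}_B=\Big(\fint_B|G|^s\Big)^{1/s},\qquad \cM_sG(x)=\sup_{r>0}\av{G}_{B_r(x)}.$$
The next lemma is well known (see \cite{H}), apart from the term $\mu$. That term keeps the
constants free of $D/r_0$.

\begin{lemma}\label{pointwise}
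Let $U=\Om\cap B$, where $B$ is a ball, and let $v\in W_0^{1,s}(U)$. Set $\mu=0$ if the
radius of $B$ is at most $r_0$, and $\mu=Dr_0^{-n-1}\int_U|\nabla v|$ otherwise. Then for
$x,x'\in U$ outside a null set,
\begin{align}
|v(x)-v(x')|&\lesssim|x-x'|\,\big(\cM_s\nabla v(x)+\cM_s\nabla v(x')\big),\label{lip}\\
|v(x)|&\lesssim\dist(x,\partial U)\,\big(\cM_s\nabla v(x)+\mu\big).\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
At a Lebesgue point $x$ of $v$, summing Poincar\'e's inequality over the balls
$B_{2^{-j}r}(x)$ gives $\fint_{B_r(x)}|v-v(x)|\lesssim r\cM_s\nabla v(x)$ for every $r>0$.
Averaging over $B_r(x)\cap B_r(x')$ with $r=|x-x'|$ gives \eqref{lip}.

Let $y\in\partial U$ be nearest to $x$, and let $d=|x-y|$. If $d\le r_0$, then \eqref{poi}
holds on $B_d(y)$, because either $y\in\partial\Om$, or $y\in\partial B$ and $v$ vanishes on
half of $B_d(y)$. Since $B_d(y)\subset B_{2d}(x)$,
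$$|v(x)|\le\fint_{B_d(y)}|v-v(x)|+\fint_{B_d(y)}|v|\lesssim d\,\cM_s\nabla v(x).$$
If $d>r_0$, then $B$ has radius greater than $r_0$. We average over $B_{r_0}(x)$ instead and
use $\int|v|\le D\int|\nabla v|$ to get $|v(x)|\lesssim r_0(\cM_s\nabla v(x)+\mu)$.
\end{proof}

The second classical result is the H\"older continuity of finite energy solutions. In the
interior it belongs to the De Giorgi--Moser theory \cite{Se}. At the boundary it is the
Wiener type estimate of Maz'ya \cite{M70} and Gariepy and Ziemer \cite{GZ}, specialized to a
thick complement and combined with local boundedness. See \cite[Chapters 3 and 4]{MZ} for both.

\begin{theorem}[\cite{Se}, \cite{M70}, \cite{GZ}]\label{holder}
There is $\beta\in(0,1)$, depending only on the data, with the following property. Let
$r\le r_0$, and let $h\in W^{1,p}_0(\Om)$ be a weak solution of $\dv\cA(x,\nabla h)=0$ in
$\Om\cap B_r(y)$. Suppose that either $B_r(y)\subset\Om$ and $c\in\RR$, or $y\in\partial\Om$
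and $c=0$. Then $h$ has a representative that is continuous in $B_r(y)$ and vanishes outside
$\Om$, and
$$\osc_{B_\rho(y)}h\lesssim(\rho/r)^\beta\av{h-c}_{B_r(y)},\qquad0<\rho\le r/2.$$
\end{theorem}

We need it for balls with an arbitrary center.

\begin{corollary}\label{osc}
Let $z\in\Om$ and $R\le r_0$, and let $h\in W_0^{1,p}(\Om)$ be a weak solution of
$\dv\cA(x,\nabla h)=0$ in $\Om\cap B_R(z)$. Then
$$\osc_{B_\rho(z)}h\lesssim(\rho/R)^\beta R\,\av{\nabla h}_{B_R(z)},\qquad0<\rho\le R/16.$$
\end{corollary}

\begin{proof}
Let $y\in\partial\Om$ be nearest to $z$, and let $d=|z-y|$. If $d\ge R/8$, apply Theorem
\ref{holder} and Poincar\'e's inequality on $B_{R/8}(z)$. If $d<R/8$, apply Theorem
\ref{holder} and \eqref{poi} on $B_{R/2}(y)\subset B_R(z)$. As $B_r(z)\subset B_{2r}(y)$ for
$r\ge d$, this gives
$$\osc_{B_r(z)}h\lesssim(r/R)^\beta R\,\av{\nabla h}_{B_R(z)},\qquad d\le r\le R/8.$$
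For $\rho\ge d/2$ take $r=2\rho$. For $\rho<d/2$ take $r=d$, and note that
$\osc_{B_\rho(z)}h\lesssim(\rho/d)^\beta\osc_{B_d(z)}h$ by Theorem \ref{holder} with $c=h(z)$.
\end{proof}

\section{Energy estimates in Orlicz spaces}

From now on $0<\ep\le\frac12\min\{1,p-s\}$, and $\Phi(\lambda)=\lambda^p\psi(\lambda)$ is
$\ep$-admissible. Then $\lambda^\ep\psi(\lambda)$ is nondecreasing and
$\lambda^{-\ep}\psi(\lambda)$ is nonincreasing, so
\begin{equation}\label{index}
a^{p+\ep}\Phi(\lambda)\le\Phi(a\lambda)\le a^{p-\ep}\Phi(\lambda)\le a\Phi(\lambda),
\qquad0<a\le1.
\end{equation}
In particular $\Phi$ is increasing and
$\Phi(\lambda_1+\lambda_2)\lesssim\Phi(\lambda_1)+\Phi(\lambda_2)$; we use this without
comment. Also $\Phi(\lambda)\le c_\Phi\lambda^{p-\ep}$ for some constant $c_\Phi$, so
$\Phi(|G|)$ is integrable when $G\in L^{p-\ep}$.

\begin{lemma}\label{elementary}
For measurable $G\ge0$ and every ball $B$,
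\begin{equation}\label{max}
\int_{\RR^n}\Phi(\cM_sG)\lesssim\int_{\RR^n}\Phi(G),\qquad
|B|\,\Phi(\av{G}_B)\lesssim\int_B\Phi(G).
\end{equation}
Moreover, for numbers $g>0$ and $0\le a\le g$,
\begin{equation}\label{freeze}
\Phi(a)\le\ep\Phi(g)+2\psi(g)a^p,\qquad\psi(g)a^p\le\ep\Phi(g)+2\Phi(a).
\end{equation}
\end{lemma}

\begin{proof}
The weak type $(1,1)$ bound gives
$|\{\cM_sG>\lambda\}|\lesssim\lambda^{-s}\int_{\{2G>\lambda\}}G^s$. Multiply by
$\Phi'(\lambda)\le(p+1)\Phi(\lambda)/\lambda$ and integrate in $\lambda$. By \eqref{index},
$$G^s\int_0^{2G}\Phi(\lambda)\lambda^{-s-1}\,d\lambda\le\frac{\Phi(2G)}{p-\ep-s}\lesssim\Phi(G),$$
which proves the first inequality in \eqref{max}. The second follows, since
$\av{G}_B\lesssim\cM_s(G\chi_B)$ on $B$.

If $a\le\ep g$, both left-hand sides in \eqref{freeze} are at most $\ep\Phi(g)$. Otherwise
$\psi(a)$ and $\psi(g)$ differ by a factor of at most $\ep^{-\ep}<2$.
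\end{proof}

We come to the main lemma. If $\sigma$ is divergence free and $v$ can be used as a test
function, then $|\nabla v|^p\le\sigma\cdot\nabla v+H^p$ integrates to
$\int|\nabla v|^p\le\int H^p$. The lemma gives the corresponding inequality for $\Phi$, with
an error of order $\ep$.

\begin{lemma}\label{transfer}
Let $U$, $v$ and $\mu$ be as in Lemma \ref{pointwise}, with $v\in W_0^{1,p-\ep}(U)$. If
$\mu>0$, assume that $\psi$ is constant on $(0,\mu)$. Let $G,H\in L^{p-\ep}(U)$ be
nonnegative, let $L\ge1$, and let $\sigma$ be a vector field with $\dv\sigma=0$ in $U$ and
\begin{equation}\label{hyp}
|\nabla v|^p\le\sigma\cdot\nabla v+H^p,\qquad|\sigma|\le L(|\nabla v|+G)^{p-1}
\quad\text{a.e.\ in }U.
\end{equation}
If $L\ep$ is less than a positive constant depending only on the data, then
$$\int_U\Phi(|\nabla v|)\lesssim\int_U\Phi(H)+L\ep\int_U\Phi(G).$$
\end{lemma}

\begin{proof}
Let $g=\cM_s((|\nabla v|+G+H)\chi_U)$. We may assume $g\not\equiv0$, so that $g>0$
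everywhere. We have $g\in L^{p-\ep}$, and $|\nabla v|+G+H\le g$ and $|\sigma|\le Lg^{p-1}$
a.e.\ in $U$.

\smallskip
\noindent{\it Testing at one level.} Fix $\lambda>\mu$, and let
$E_\lambda=\{x\in U:g(x)\le\lambda\}$. By \eqref{lip} and \eqref{hardy}, after removal of a
null set, the function equal to $v$ on $E_\lambda$ and to $0$ outside $U$ is
$C\lambda$-Lipschitz. Extend it to a $C\lambda$-Lipschitz function $v_\lambda$ on $\RR^n$.
Then $\int_U\sigma\cdot\nabla v_\lambda=0$. Indeed, $\sigma\in L^1(U)$, and the Lipschitz
functions $(|v_\lambda|-1/k)_+\operatorname{sign}v_\lambda$ have compact support in $U$ and
gradients converging boundedly a.e.\ to $\nabla v_\lambda$. Since $\nabla v_\lambda=\nabla v$
a.e.\ on $E_\lambda$, we obtain
\begin{equation}\label{level}
\Big|\int_{E_\lambda}\sigma\cdot\nabla v\Big|\lesssim
\lambda\int_{U\setminus E_\lambda}|\sigma|.
\end{equation}

\noindent{\it Integration over all levels.} We have
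$\psi(g)=-\int_g^\infty\psi'(\lambda)\,d\lambda$, and $\psi'=0$ on $(0,\mu)$. Fubini's theorem
applies below, because $\int_g^\infty|\psi'|\,d\lambda\le c_\Phi g^{-\ep}$ and
$|\sigma||\nabla v|g^{-\ep}\le Lg^{p-\ep}$. Thus \eqref{level} gives
\begin{align*}
\Big|\int_U\psi(g)\,\sigma\cdot\nabla v\Big|
&=\Big|\int_\mu^\infty\psi'(\lambda)\Big(\int_{E_\lambda}\sigma\cdot\nabla v\Big)d\lambda\Big|\\
&\lesssim\int_U|\sigma|\Big(\int_0^g\lambda|\psi'(\lambda)|\,d\lambda\Big)
\lesssim L\ep\int_U\Phi(g).
\end{align*}
In the last step we used
$\lambda|\psi'(\lambda)|\le\ep\psi(\lambda)\le\ep(g/\lambda)^\ep\psi(g)$ for $\lambda\le g$.

\smallskip
\noindent{\it Absorption.} By \eqref{freeze} and \eqref{hyp}, a.e.\ in $U$,
$$\Phi(|\nabla v|)\le2\psi(g)\,\sigma\cdot\nabla v+4\Phi(H)+3\ep\Phi(g).$$
Integrating, and using the previous estimate and \eqref{max}, we find
$$\int_U\Phi(|\nabla v|)\le4\int_U\Phi(H)+
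CL\ep\int_U\big(\Phi(|\nabla v|)+\Phi(G)+\Phi(H)\big).$$
All these integrals are finite, and the claim follows when $CL\ep\le1/2$.
\end{proof}

\section{Local and global estimates for smooth solutions}\label{smooth}

In this section $u\in C_0^\infty(\Om)$ solves \eqref{pde} with
$\ff\in L^{p-\ep}(\Om,\RR^n)$, and $\ep$ is small in terms of the data. All balls are centered
at a fixed point $z\in\Om$. The field $\sigma_0=\cA(x,\nabla u)-|\ff|^{p-2}\ff$ is divergence
free in $\Om$. By \eqref{mon}, \eqref{growth} and Young's inequality,
\begin{equation}\label{coercive}
\sigma_0\cdot\nabla u\ge\tfrac12\Lambda_0|\nabla u|^p-C|\ff|^p,\qquad
|\sigma_0|\lesssim(|\nabla u|+|\ff|)^{p-1}.
\end{equation}
We apply Lemma \ref{transfer} three times, beginning with a Caccioppoli inequality.

\begin{lemma}\label{cacc}
Let $2\rho\le r_0$ and $c\in\RR$, with $c=0$ unless $B_{2\rho}\subset\Om$. Then
$$\int_{B_\rho}\Phi(|\nabla u|)\lesssim\int_{B_{2\rho}}
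\Big\{\Phi\Big(\frac{|u-c|}{\rho}\Big)+\Phi(|\ff|)+\ep\,\Phi(|\nabla u|)\Big\}.$$
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(B_{2\rho})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and
$|\nabla\eta|\le2/\rho$. Put $U=\Om\cap B_{2\rho}$, $v=\eta^p(u-c)\in W^{1,p}_0(U)$ and
$W=|u-c|/\rho$. Then $|\nabla v|^p\lesssim\eta^p|\nabla u|^p+W^p$, while \eqref{coercive} and
Young's inequality give
\begin{align*}
\sigma_0\cdot\nabla v&\ge\tfrac12\Lambda_0\eta^p|\nabla u|^p-C|\ff|^p
-C(\eta|\nabla u|+|\ff|)^{p-1}W\\
&\ge\tfrac14\Lambda_0\eta^p|\nabla u|^p-C(|\ff|+W)^p.
\end{align*}
So \eqref{hyp} holds with $\sigma=C\sigma_0$, $H=C(|\ff|+W)$, $G=|\nabla u|+|\ff|$ and
$L\lesssim1$. Lemma \ref{transfer} applies with $\mu=0$.
\end{proof}

Next let $R\le r_0$. By the theory of monotone operators there is a weak solution $h$ of
\begin{equation}\label{h}
\dv\cA(x,\nabla h)=0\ \text{ in }\Om\cap B_R,\qquad u-h\in W_0^{1,p}(\Om\cap B_R).
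\end{equation}
We set $h=u$ elsewhere, so that $h\in W_0^{1,p}(\Om)$.

\begin{lemma}\label{comparison}
For every $\tau\in(0,1)$ there are $\ep_\tau,C_\tau>0$, depending only on $\tau$ and the data,
such that for $\ep\le\ep_\tau$,
$$\int_{B_R}\Phi(|\nabla u-\nabla h|)\lesssim
\tau\int_{B_R}\Phi(|\nabla u|)+C_\tau\int_{B_R}\Phi(|\ff|).$$
\end{lemma}

\begin{proof}
If $|\xi-\zeta|>\tau|\xi|$, then $|\xi-\zeta|\le|\xi|+|\zeta|\le3\tau^{-1}|\xi-\zeta|$. Hence
\eqref{mon} provides $L_\tau\ge1$ such that, for all $\xi$ and $\zeta$,
$$|\xi-\zeta|^p\le\tau^p|\xi|^p+L_\tau(\cA(x,\xi)-\cA(x,\zeta))\cdot(\xi-\zeta).$$
Put $U=\Om\cap B_R$, $v=u-h$ and $\sigma_1=\sigma_0-\cA(x,\nabla h)$, which is divergence free
in $U$. With $\xi=\nabla u$ and $\zeta=\nabla h$ we get
$$|\nabla v|^p\le\tau^p|\nabla u|^p+L_\tau\sigma_1\cdot\nabla v+L_\tau|\ff|^{p-1}|\nabla v|.$$
By Young's inequality, \eqref{hyp} holds with $\sigma=2L_\tau\sigma_1$,
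$H=2\tau|\nabla u|+C_\tau|\ff|$, $G=|\nabla u|+|\ff|$ and $L=CL_\tau$. Choose $\ep_\tau$ so that
Lemma \ref{transfer} applies, with $\mu=0$, and $L\ep_\tau\le\tau$. The claim follows since
$\Phi(\tau\lambda)\le\tau\Phi(\lambda)$.
\end{proof}

These two lemmas give a decay estimate. With $\beta$ from Theorem \ref{holder}, set
$\alpha=n-p+\beta/2$ and
$$I(r)=\int_{B_r}\Phi(|\nabla u|),\qquad J(r)=\int_{B_r}\Phi(|\ff|).$$

\begin{proposition}\label{decay}
There is an integer power $\kappa<1$ of $2$, depending only on the data, such that for $\ep$
small in terms of the data and all $R\le r_0$,
$$I(\kappa R)\le\kappa^\alpha I(R)+CJ(R).$$
\end{proposition}

\begin{proof}
Let $\kappa\le1/32$ and $\rho=\kappa R$. Let $h$ solve \eqref{h}, and put $v=u-h$ and
$V=\int_{B_R}\Phi(|\nabla v|)$. Take $c=h(z)$ if $B_{2\rho}\subset\Om$, and $c=0$ otherwise. In
both cases $c$ is a value of $h$ in $B_{2\rho}$, so $|u-c|\le|v|+\osc_{B_{2\rho}}h$ there. By
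\eqref{hardy} and Corollary \ref{osc},
$$\frac{|u-c|}{\rho}\lesssim\kappa^{-1}\cM_s\nabla v+\kappa^{\beta-1}\av{\nabla h}_{B_R}
\quad\text{a.e.\ in }B_{2\rho}.$$
If $\ep\le\beta(p-1)$, then $n-(1-\beta)(p+\ep)\ge n-p+\beta$. So \eqref{index} and \eqref{max}
yield
\begin{align*}
\int_{B_{2\rho}}\Phi\Big(\frac{|u-c|}{\rho}\Big)
&\lesssim\kappa^{-p-1}V+\kappa^{n-p+\beta}\int_{B_R}\Phi(|\nabla h|)\\
&\lesssim\kappa^{-p-1}V+\kappa^{n-p+\beta}I(R).
\end{align*}
Insert this in Lemma \ref{cacc}, and bound $V$ by Lemma \ref{comparison} with
$\tau=\kappa^{n+2}$. If also $\ep\le\min\{\ep_\tau,\kappa^n\}$, we obtain
$$I(\kappa R)\le C_1\kappa^{n-p+\beta}I(R)+C(\kappa)J(R),$$
where $C_1$ depends only on the data. Now fix $\kappa$ so that $C_1\kappa^{\beta/2}\le1$.
\end{proof}

The last application of Lemma \ref{transfer} covers the scales above $r_0$. The smallness
required of $\ep$ is still independent of $D/r_0$.

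\begin{proposition}\label{global}
We have $\int_\Om\Phi(|\nabla u|)\le K\int_\Om\Phi(|\ff|)$.
\end{proposition}

\begin{proof}
Let $B=B_{2D}$, so that $\Om\cap B=\Om$, and let $\mu=Dr_0^{-n-1}\int_\Om|\nabla u|$. We may
assume $\mu>0$. The function $\widetilde\Phi(\lambda)=\lambda^p\psi(\max\{\lambda,\mu\})$ is
$\ep$-admissible. By \eqref{coercive}, Lemma \ref{transfer} applies to it with $v=u$,
$\sigma=C\sigma_0$, $H=C|\ff|$, $G=|\ff|$ and $L\lesssim1$. Thus
$$\int_\Om\widetilde\Phi(|\nabla u|)\lesssim\int_\Om\widetilde\Phi(|\ff|).$$

It remains to return to $\Phi$. Since $\mu\le K\av{\nabla u}_B$, \eqref{max} gives
$$|\Om|\Phi(\mu)=|\Om|\widetilde\Phi(\mu)\le K\int_\Om\widetilde\Phi(|\nabla u|).$$
Clearly $\Phi\le\widetilde\Phi+\Phi(\mu)$. For $\tau\in(0,1)$, the cases $\lambda\le\tau\mu$
and $\lambda>\tau\mu$ show that
$\widetilde\Phi(\lambda)\le\tau\Phi(\mu)+\tau^{-1}\Phi(\lambda)$. Therefore
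$$|\Om|\Phi(\mu)+\int_\Om\Phi(|\nabla u|)\le K\int_\Om\widetilde\Phi(|\ff|)
\le K\tau|\Om|\Phi(\mu)+\frac K\tau\int_\Om\Phi(|\ff|),$$
and we choose $\tau$ with $K\tau\le1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{modular}}

\begin{proof}[Proof of Theorem \ref{modular}]
Let $\ep_0$ be small enough for Propositions \ref{decay} and \ref{global}, and keep the notation
of Section \ref{smooth}.

\smallskip
\noindent{\bf Case (i).} $u\in C_0^\infty(\Om)$. Put $R_j=\kappa^{-j}R$, and let $m\ge0$ be the
least integer with $R_{m+1}>r_0$. Applying Proposition \ref{decay} $m$ times gives
$$I(R)\le\kappa^{m\alpha}I(R_m)+C\sum_{j=1}^m\kappa^{(j-1)\alpha}J(R_j).$$
Let $l\ge1$ be the least integer with $\kappa^{1-l}\ge D/r_0$. Then $R_{m+l}>D$, so
$I(R_m)\le KJ(R_{m+l})$ by Proposition \ref{global}. Hence
$I(R)\le K\sum_{j\ge0}\kappa^{j\alpha}J(\kappa^{-j}R)$. This implies \eqref{modest}, as $\kappa$
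is a power of $2$.

\smallskip
\noindent{\bf Case (ii).} $u\in W_0^{1,p-\ep}(\Om)$. Choose $u_k\in C_0^\infty(\Om)$ converging
to $u$ in $W^{1,p-\ep}$. Passing to a subsequence, we may assume that $\nabla u_k\to\nabla u$
a.e., with a common majorant in $L^{p-\ep}$. Define $\ff_k$ by
$$|\ff_k|^{p-2}\ff_k=|\ff|^{p-2}\ff+\cA(x,\nabla u_k)-\cA(x,\nabla u).$$
Then $u_k$ solves \eqref{pde} with datum $\ff_k$. By \eqref{growth} and the continuity of
$\cA(x,\cdot)$, we have $\ff_k\to\ff$ a.e., again with a common majorant in $L^{p-\ep}$. Since
$\Phi(\lambda)\le c_\Phi\lambda^{p-\ep}$, dominated convergence lets us pass to the limit in
\eqref{modest} for $u_k$ and $\ff_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\delta=\min\{\ep_0/2,(\alpha-n+p)/4\}$ and $\ep=2\delta$. Then
\begin{equation}\label{gap}
\alpha-(n-\theta)\ge2\delta.
\end{equation}
We may assume that $F=\|\ff\|_{\cL^\theta(q,t)(\Om)}$ is finite. Then $\ff\in L^{p-\ep}$,
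because $q>p-\ep$. Fix $z\in\Om$. The bound
$\|\ff\|^q_{L(q,t)(B_r)}\le r^{n-\theta}F^q$ holds for $r\le D$ by definition, and for $r>D$
because $\Om\subset B_D$ and $\theta\le n$.

For $\lambda>0$ consider the $\ep$-admissible function
$$\Phi_\lambda(a)=\min\{(a/\lambda)^{p-\ep},(a/\lambda)^{p+\ep}\}.$$
It is at least $1$ for $a>\lambda$. If $k\in\ZZ$ and $2^k\lambda<a\le2^{k+1}\lambda$, then
$$\Phi_\lambda(a)\lesssim2^{kp-2\delta|k|}\le2^{kq-\delta|k|}.$$
Write $\omega_G(\lambda,r)=\lambda^q|\{x\in B_r:|G(x)|>\lambda\}|$. Theorem \ref{modular} for
$\Phi_\lambda$, multiplied by $\lambda^q$, gives
\begin{equation}\label{dist}
\omega_{\nabla u}(\lambda,R)\le K\sum_{j\ge0}\sum_{k\in\ZZ}
2^{-j\alpha-\delta|k|}\,\omega_{\ff}(2^k\lambda,2^jR).
\end{equation}

Up to a factor depending only on $q$ and $t$, $\|G\|^q_{L(q,t)(B_r)}$ is the quasinorm of
$\omega_G(\cdot,r)$ in $L^{t/q}(d\lambda/\lambda)$. This quasinorm is invariant under dilations
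of $\lambda$. Its $\nu$-th power is countably subadditive for $\nu=\min\{1,t/(p+1)\}$, since
$\nu\le\min\{1,t/q\}$. So \eqref{dist} and \eqref{gap} give
\begin{align*}
\|\nabla u\|_{L(q,t)(B_R)}^{q\nu}
&\le K^\nu\sum_{j\ge0}\sum_{k\in\ZZ}2^{-\nu(j\alpha+\delta|k|)}
\big((2^jR)^{n-\theta}F^q\big)^\nu\\
&\le\big(KR^{n-\theta}F^q\big)^\nu\sum_{j\ge0}\sum_{k\in\ZZ}2^{-\nu\delta(2j+|k|)}.
\end{align*}
The last sum is finite and depends only on $\nu\delta$. As $q>1$, and $z$ and $R$ are arbitrary,
the theorem follows.
\end{proof}

\begin{remark}
The boundary higher integrability theorem \cite[Theorem 1.2]{AP} was not used above, but it too
follows from Lemma \ref{transfer}. Center the balls at a point of $\partial\Om$, and let
$2R\le r_0$. Let $w\in W^{1,p-\ep}(\Om\cap B_{2R})$ be a very weak solution of
$\dv\cA(x,\nabla w)=0$ that vanishes on $\partial\Om\cap B_{2R}$, in the sense that
$\eta w\in W^{1,p-\ep}_0(\Om\cap B_{2R})$ for all $\eta\in C_0^\infty(B_{2R})$. Repeat the proof
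of Lemma \ref{cacc} with $\Phi(\lambda)=\min\{\lambda^{p+\ep},k^{2\ep}\lambda^{p-\ep}\}$ and a
cutoff between radii $R\le\rho<\rho'\le3R/2$. For $\ep$ small in terms of the data, this gives
$$\int_{B_\rho}\Phi(|\nabla w|)\le\frac12\int_{B_{\rho'}}\Phi(|\nabla w|)
+\frac{C}{(\rho'-\rho)^{p+\ep}}\int_{B_{3R/2}}|w|^{p+\ep},$$
and the last integral is finite by Sobolev's inequality. The standard iteration
\cite[Lemma 6.1]{G} removes the first term on the right. Letting $k\to\infty$, we get
$w\in W^{1,p+\ep}(\Om\cap B_R)$.
\end{remark}

\end{document}
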